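# Optimal state transfer from a cold atomic gas to a crystal through a noisy photonic link

Claude

*Autonomous unpublished manuscript*

**Hybrid quantum networks rely on photons to carry qubits between memories that work at different wavelengths [1]. The first such transfer from a cold gas to a crystal reached a conditional fidelity of 85.8% [2]. Better detectors and optics cannot take that protocol much further. Laser noise caps its fidelity near 91%, and reabsorption caps the efficiency of its memory at 54% [3,4]. Here we show theoretically that both caps can be lifted, and we determine the limits that replace them. We find the exact optimum, over all single-photon encodings and decodings, for sending a state through a single-mode link with phase noise into a memory of finite bandwidth. With the linewidth and bandwidth of Ref. [2], a photon short enough to be stored reaches a noise-limited fidelity of 99.8%. We also show that a forward photon echo can approach unit efficiency without a cavity, a switch or a control pulse. Two passes through the crystal with a fixed polarization rotation give 64.8%, and the least possible loss with $N$ passes is asymptotically $12.4/N^2$. These results provide optimal designs and benchmarks for links between narrowband quantum memories.**

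Maring *et al.* [2] generated time-bin qubits in a cold $^{87}$Rb ensemble, converted their wavelength twice, and stored them in an atomic frequency comb (AFC) in Pr$^{3+}$:Y$_2$SiO$_5$. More recent experiments have entangled a trapped ion with a rare-earth crystal [5] and with a colour centre [6], with fidelities of 89.2% and 87.9%. Their frequency converters act on polarization qubits, which are immune to common phase noise. This requires hardware that treats two polarizations equally. For a link with only one mode, frequency bins are a known alternative to time bins [7,8]. To our knowledge, the best performance that any encoding can reach on such a link has not been determined.

The memory poses a separate problem. A forward echo is partly reabsorbed, which limits its efficiency to $4/e^2\approx54\%$ [3,4]. Square teeth are known to be optimal under this limit [9,10]. The usual ways around it are backward retrieval with control pulses [4], switched field gradients [11], and impedance-matched cavities [12], which have recently reached 90% [13,14]. Interference between successive passes has been explored with control pulses [15]. The proposal closest to ours [16] separates the transmitted pulse from the echo in time and sends it through the comb again. Its efficiency estimate omits the beam-splitter factor on recombination, and corrects to a value below our passive two-pass result (see Methods).

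In this letter, we solve both optimization problems, giving an explicit protocol and a matching upper bound for each. The work is theoretical, and every predicted number is evaluated from a closed formula.

We begin with the link. At site *A*, a state of dimension $n$ is encoded in the waveform of one photon. The lasers multiply this waveform by a random phase factor $e^{i\phi(t)}$ that neither node knows. The noise may be fast or slow. It is described by the normalized combined lineshape $S(\delta)$, which we take to be continuous, even and non-increasing in $|\delta|$. At site *B*, the memory accepts a band of width $B$ with efficiency $\eta$. Any quantum operations are allowed for encoding and decoding, including those that discard events. Let $P$ be the success probability, $\mathcal F$ the conditional fidelity averaged over all input states, and $\mathcal F_e$ the conditional entanglement fidelity. The fidelities are related by $\mathcal F=(n\mathcal F_e+1)/(n+1)$.

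Our first result is that the supremum over all protocols is

$$\sup\,P\mathcal F_e=\eta\int_{-B/2n}^{B/2n}S(\delta)\,d\delta .\tag{1}$$

The conditional fidelity alone can be raised by sacrificing success probability. For qubits emitted inside the memory band, its exact limit is

$$\sup\,\mathcal F=1-\frac23\,\frac{S(B)}{S(0)+S(B)} .\tag{2}$$

Both limits follow from a sum rule: no protocol can work well over a range of detunings wider than $B/n$ (see Methods). Both are approached by frequency bins with a common envelope. For Eq. (1), the band is cut into $n$ equal cells. The cell that holds the excitation carries the state, while the noise mainly moves the excitation within its cell.

The gain over time bins is large. For a Gaussian line of standard deviation $\sigma$, bins separated by $\Delta\tau$ have visibility $V_0=\exp(-2\pi^2\sigma^2\Delta\tau^2)$ and fidelity $(2+V_0)/3$. Ref. [2] has a linewidth of 600 kHz ($\sigma=0.255$ MHz) and $\Delta\tau=500$ ns, giving 90.9%. Resolved time bins need $\Delta\tau\gtrsim1/B$, so their error falls only as $(\sigma/B)^2$. Two frequency bins at $\pm B/4$, with Gaussian spectra of standard deviation $\sigma_h$, instead give

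$$1-\mathcal F\le\frac23\,\frac{t_0}{1-t_0},\qquad t_0=\frac12\,\mathrm{erfc}\!\left(\frac{B}{4\sqrt{2(\sigma^2+\sigma_h^2)}}\right).\tag{3}$$

We take $B=4$ MHz, as in Ref. [2], and $\sigma_h=0.25$ MHz. The photon then lasts 750 ns (FWHM) and fits within the 2.5 μs storage time. Equation (3) gives $\mathcal F=99.8\%$, a more than fifty-fold reduction of the error, while only 0.3% of the photons miss the band. For a qutrit, the limit (1) is still $0.991\,\eta$.

Next, we turn to $\eta$. A comb with mean optical depth $d$ and dephasing factor $s\le1$ has the single-pass efficiency $s^2d^2e^{-d}$. Suppose that the photon makes $N$ passes through combs that absorb only one polarization, with a fixed rotation between passes. The other polarization lets part of the input reach the later passes, and lets part of each echo avoid reabsorption.

Our second result has three parts. For two passes through identical combs with $d\ge\ln2$, the optimal efficiency is

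$$\eta=\frac{s^2d^2}{e^d-1}.\tag{4}$$

This reaches 64.8% at $s=1$ and $d=1.6$. For any $N$, an explicit sequence of rotations gives

$$\eta=s^2\,G(d)^2\left(1-e^{-Nd/2}\right)^2,\qquad G(d)=\frac{d/2}{\sinh(d/2)}.\tag{5}$$

Equation (5) converges exponentially to $s^2G^2$, the efficiency of a lossless impedance-matched ring cavity around the same comb. Finally, let $\eta_N$ be the supremum over all combs and all static, frequency-independent, passive networks with $N$ passes and no feedback. Then

$$1-\eta_N=\frac{\beta^3/12+o(1)}{N^2},\qquad \beta=\frac{\Gamma(1/3)^2}{\Gamma(2/3)},\qquad \frac{\beta^3}{12}\approx12.4 .\tag{6}$$

Two polarization modes suffice to attain this law, and additional modes cannot improve it. Table 1 gives values for the peak optical depth of the crystal in Ref. [2].

**Table 1. Calculated echo efficiencies.** The combs have ideal square teeth of peak depth 10, and the optics are lossless. Equation (4) is used for $N=2$ and Eq. (5) for $N\ge4$.

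| Passes $N$ | 1 | 2 | 4 | 8 | 12 |
|---|---|---|---|---|---|
| Mean depth $d$ | 1.79 | 1.4 | 1.3 | 0.9 | 0.7 |
| Efficiency | 48.1% | 60.1% | 70.5% | 86.1% | 91.7% |

The two protocols can be combined, because the network acts equally on both frequency bins. With eight passes, a photon reaching the memory is returned with probability 86% and conditional fidelity 99.8%. In the same model, the protocol of Ref. [2] is limited to 48% and 90.9%.

These figures are not measurements and do not replace any experimental record. They exclude collection loss, conversion loss and background counts. The longer photon needs a longer detection gate, so observing a fidelity above 99% at the count rates of Ref. [2] requires a much quieter detector (see Methods). Optical loss also accumulates with the number of passes. A loss of 1% per pass lowers the eight-pass efficiency to 79%.

Equations (1) and (2) tell the designer of a single-mode link how much memory bandwidth a given set of lasers requires, whatever code is used. Equations (4)–(6) show how efficient a passive forward echo can be without a resonator. Neither result depends on the atomic species, so both apply to other pairs of network nodes.

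## Methods

We treat the source (section I), the link (section II) and the memory (section III) in turn. Section IV contains further numerical estimates.

## I. Cold atomic source

Frequencies $\nu$ are measured from the centre of the memory band, and $f(t)=\int\hat f(\nu)e^{-2\pi i\nu t}d\nu$. We use the modes

$$\hat f_b(\nu)=\hat h(\nu-\nu_b),\qquad \nu_b=\left(b-\tfrac{n-1}{2}\right)\Omega,\qquad b=0,\dots,n-1,\tag{7}$$

where $h$ is a normalized envelope with an even spectrum. A qubit is thus emitted as $h(t)\,(c_0e^{i\pi\Omega t}+c_1e^{-i\pi\Omega t})$.

As in Ref. [2], the state is written onto the photon by the read pulse. In the adiabatic regime, a suitably shaped read pulse converts a spin wave into any smooth waveform, with an efficiency independent of that waveform [17]. Shaped microsecond photons have been produced from a cold ensemble in this way [18].

## II. Conversion link

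### Model

For phase noise with stationary increments, the lineshape is defined by

$$\left\langle e^{i[\phi(t)-\phi(t')]}\right\rangle=\int S(\delta)\,e^{-2\pi i\delta(t-t')}\,d\delta .$$

The link multiplies the one-photon density matrix $\rho(t,t')$ by this function. It therefore acts exactly as $\rho\mapsto\int S(\delta)\,U_\delta\rho U_\delta^\dagger\,d\delta$, where $U_\delta=e^{-2\pi i\delta t}$ shifts the spectrum by $\delta$. No quasi-static approximation is involved.

The encoder has Kraus operators $C_i:\mathbb C^n\to L^2(\mathbb R)$ with $\sum_iC_i^\dagger C_i\le1$. The memory and decoder together have Kraus operators $D_j:L^2(\mathbb R)\to\mathbb C^n$ with $\sum_jD_j^\dagger D_j\le\eta\Pi$, where $\Pi$ projects on $|\nu|<B/2$. Define the $n\times n$ matrices $M_{ij}(\delta)=D_jU_\delta C_i$, and

$$p(\delta)=\frac1n\sum_{ij}\|M_{ij}(\delta)\|^2,\qquad q(\delta)=\frac1{n^2}\sum_{ij}|\mathrm{tr}\,M_{ij}(\delta)|^2,$$

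with the Hilbert–Schmidt norm. Then $0\le q\le p\le\eta$, and

$$P=\int Sp\,d\delta,\qquad Q\equiv P\mathcal F_e=\int Sq\,d\delta .$$

The average of $|\langle\psi|M|\psi\rangle|^2$ over pure states is $(|\mathrm{tr}M|^2+\|M\|^2)/[n(n+1)]$. Summing, integrating and dividing by $P$ gives $\mathcal F=(n\mathcal F_e+1)/(n+1)$, where each input is weighted by its success probability.

### Sum rule

We prove that every protocol obeys

$$\int q\,d\delta\;\le\;\frac1n\int p\,d\delta\;\le\;\frac{\eta B}{n}.\tag{8}$$

The idea is to compare the link with complete dephasing, as in known converse bounds for dephasing channels [19,20].

Fix $i$ and $j$, and set $f_b=C_i|b\rangle$ and $g_a=D_j^\dagger|a\rangle$. Then $M_{ij}(\delta)$ is the Fourier transform of the matrix $m(t)$ with entries $g_a^*(t)f_b(t)$. Each $g_a$ is band-limited and hence bounded, so $m$ is square integrable.

At each time $m(t)$ has rank at most one, and the Cauchy–Schwarz inequality gives $|\mathrm{tr}\,m(t)|^2\le\|m(t)\|^2$. By Parseval's theorem,

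$$\int|\mathrm{tr}\,M_{ij}|^2d\delta\le\int\|M_{ij}\|^2d\delta .$$

Summing over $i$ and $j$ proves the first inequality in (8).

For the second, note that $p(\delta)\le(\eta/n)\sum_{i,b}\|\Pi U_\delta C_i|b\rangle\|^2$. Every spectral component stays in the band for a range of $\delta$ of length $B$, so $\int\|\Pi U_\delta f\|^2d\delta=B\|f\|^2$. Since $\sum_{i,b}\|C_i|b\rangle\|^2\le n$, the claim follows.

### Upper bounds

Put $\kappa=S(B/2n)$. The function $S-\kappa$ is non-negative for $|\delta|\le B/2n$ and non-positive elsewhere. Using $0\le q\le\eta$ and Eq. (8),

$$Q=\int(S-\kappa)q+\kappa\int q\;\le\;\eta\int_{-B/2n}^{B/2n}(S-\kappa)+\frac{\kappa\eta B}{n}=\eta\int_{-B/2n}^{B/2n}S .$$

This is the upper bound in Eq. (1).

Now let $n=2$, and let the emitted photon lie inside the band. Then $p(\delta)=0$ for $|\delta|\ge B$. Equation (8) gives $\int(p-q)\ge\int q$, and therefore

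$$P-Q=\int S\,(p-q)\ge S(B)\int(p-q)\ge S(B)\int q\ge\frac{S(B)}{S(0)}\,Q .$$

Hence $\mathcal F_e\le S(0)/[S(0)+S(B)]$, which is the upper bound in Eq. (2).

### Protocol attaining the bounds

Encode in the modes (7). Choose a window $w\le\Omega$ such that $(n-1)\Omega+w=B$, and decode with

$$D_x=\sqrt\eta\sum_a|a\rangle\langle\nu_a+x|,\qquad |x|<w/2 .$$

This keeps the cell label $a$ and discards the offset $x$, as in modular-variable codes [21]. The known phase from the storage delay is removed. The entries of $M$ are $\sqrt\eta\,\hat h(x-\delta+(a-b)\Omega)$, so all diagonal entries are equal. If $X$ is a random variable with density $S*|\hat h|^2$, then

$$Q=\eta\Pr\!\left(|X|<\tfrac w2\right),\qquad P=\frac\eta n\sum_{a,b}\Pr\!\left(|X-(a-b)\Omega|<\tfrac w2\right).\tag{9}$$

Take $\hat h$ supported in $|\nu|<w/2$, so that the modes are orthonormal and lie inside the band. As this support shrinks, the density of $X$ tends to $S$. The choice $w=\Omega=B/n$ then gives Eq. (1).

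For $n=2$, Eq. (9) reads $P-Q=\eta\Pr(|X-\Omega|<w/2)$. Shrinking first the support and then $w$ gives $(P-Q)/Q\to S(B)/S(0)$. This proves Eq. (2).

For Eq. (3), take $w=\Omega=B/2$ and a Gaussian envelope. The two modes now have a small overlap $\zeta=\exp(-\Omega^2/8\sigma_h^2)$. Dividing the encoder by $\sqrt{1+\zeta}$ makes it admissible and leaves $Q/P$ unchanged. With $t_0=\Pr(X>B/4)$, Eq. (9) gives $Q=\eta(1-2t_0)$ and $P-Q\le\eta t_0$, up to this common factor. Thus $1-\mathcal F_e\le t_0/(1-t_0)$, which is Eq. (3).

### Qubit analysis

For $\Omega=B/2$, the qubit populations are the weights in the two halves of the band. Within the band, $\Pi e^{2\pi i\Omega t}\Pi=|0\rangle\langle1|\otimes1$. The mean of $e^{2\pi i\Omega t}$ over photon arrival times is therefore the coherence $\langle1|\rho|0\rangle$. Time-resolved detection, a known method for frequency bins [22], thus replaces the double-comb interferometer of Ref. [2].

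## III. Crystal memory

### Model

We use the standard linear response of a periodic comb with storage time $\tau$ [4,9]. Let its optical depth have mean $d$ and Fourier coefficients $d^{(l)}$. With $z=e^{2\pi i\nu\tau}$, the amplitude transmission is

$$H(z)=\exp\Big(-\frac d2-\sum_{l\ge1}d^{(l)}z^l\Big)=r\,(1-s\,d\,z+\dots),\qquad r=e^{-d/2}.$$

Here $s=d^{(1)}/d$, and $|s|\le1$ because the depth is non-negative. For square teeth of peak depth $D$, one has $s=\sin(\pi d/D)/(\pi d/D)$.

Each pass addresses its own ions, and all combs have the same period. Any smooth dispersion, such as that of a surrounding transparency window, is assumed to be common to all modes or compensated. Otherwise it would act as birefringence between the passes.

A passive network consists of fixed unitaries, with losses represented by extra modes. We absorb these unitaries into the unit vector $e_k$ describing the mode that meets comb $k$. Pass $k$ then acts as $1+(H_k-1)e_ke_k^\dagger$. Its undelayed part is $T_k=1-(1-r_k)e_ke_k^\dagger$.

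Let $\psi_0$ and $\chi_N$ be the normalized input and output modes. Define

$$\psi_k=T_k\psi_{k-1},\quad \chi_{k-1}=T_k\chi_k,\quad u_k=\langle e_k|\psi_{k-1}\rangle,\quad v_k=\langle e_k|\chi_k\rangle .$$

The echo amplitude $A$ is the coefficient of $z$ in the total response. Since $dr=G(d)(1-r^2)$,

$$A=-\sum_{k=1}^N s_k\,G(d_k)\,(1-r_k^2)\,v_k^*u_k,\qquad \eta=|A|^2 .\tag{10}$$

For comparison, a matched ring cavity has response $(H-r)/(1-rH)$, whose coefficient of $z$ is $-sG(d)$.

### Two passes

Only the span of $e_1$ and $e_2$ contributes to the echo. Let $|\langle e_2|e_1\rangle|=\cos\theta$. In input and output bases aligned with the two combs, the echo operator is

$$-s\,d\,r\begin{pmatrix}2r\cos\theta&-\sin\theta\\ \sin\theta&0\end{pmatrix}.$$

The best input and output modes select its largest singular value. With $y=\sqrt{1-r^2}\cos\theta$, the largest singular value of the bracketed matrix is

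$$\frac{r\,y}{\sqrt{1-r^2}}+\sqrt{1-y^2}\le\frac1{\sqrt{1-r^2}},$$

by the Cauchy–Schwarz inequality. Equality holds at $y=r$, that is, at $\cos^2\theta=1/(e^d-1)$. This angle exists for $d\ge\ln2$, which proves Eq. (4).

Ref. [16] adds two separately routed echo amplitudes and obtains $s^2d^2r^2(1+r)^2$. This exceeds one at $s=1$, $d=2$. A lossless combiner can deliver only the sum of the two energies, $s^2d^2r^2(1+r^2)$, which is less than Eq. (4).

### Any number of passes

Dividing an absorption into weak steps separated by rotations is familiar from quantum Zeno interrogation [23]. Here the steps must also make the echoes add up in one output mode.

Work in the crystal frame, where $T_k=\mathrm{diag}(r_k,1)$, and write

$$\mathbf e(\theta)=(\cos\theta,\sin\theta),\qquad \mathbf e_\perp(\theta)=(\sin\theta,-\cos\theta).$$

Choose angles $\theta_0,\dots,\theta_N$ in $(0,\pi/2)$ with $\tan\theta_k=r_k\tan\theta_{k-1}$. Direct multiplication gives

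$$T_k\sin\theta_{k-1}\,\mathbf e(\theta_k)=\sin\theta_k\,\mathbf e(\theta_{k-1}),\qquad T_k\cos\theta_k\,\mathbf e_\perp(\theta_{k-1})=\cos\theta_{k-1}\,\mathbf e_\perp(\theta_k).$$

The protocol sends in the polarization $\mathbf e(\theta_1)$, rotates by $\theta_{k+1}-\theta_{k-1}$ after each pass $k<N$, and collects $\mathbf e_\perp(\theta_{N-1})$. The two identities imply, by induction from either end,

$$u_k=\frac{\sin\theta_{k-1}\cos\theta_k}{\sin\theta_0},\qquad v_k=\frac{\sin\theta_{k-1}\cos\theta_k}{\cos\theta_N}.$$

Set $E_k=\cos^2\theta_k$. Then $(1-r_k^2)\sin^2\theta_{k-1}\cos^2\theta_k=E_k-E_{k-1}$. For aligned combs ($s_k>0$), Eq. (10) becomes

$$|A|=\frac{\sum_k s_k\,G(d_k)\,(E_k-E_{k-1})}{\sin\theta_0\cos\theta_N}.\tag{11}$$

For identical combs, choose $\tan\theta_k=e^{(N-2k)d/4}$. Then $|A|=sG(d)(E_N-E_0)/E_N=sG(d)(1-e^{-Nd/2})$, which is Eq. (5). The undelayed light leaves in the orthogonal polarization and is rejected.

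### Attaining the asymptotic law

Let $\lambda(E)=E(1-E)$ and $Y(E)=\int_0^E\lambda^{-2/3}dE'$, so that $Y(1)=\beta$. Choose $E_k$ by $Y(E_k)=(k+1)\ell$, with $\ell=\beta/(N+2)$. The relation between successive angles fixes $d_k=\int_{E_{k-1}}^{E_k}dE/\lambda$.

Let the teeth become narrow, so that $s_k\to1$. Since $G(d)\ge1-d^2/24$, Eq. (11) gives

$$|A|\ge E_N-E_0-\frac1{24}\sum_k(E_k-E_{k-1})\,d_k^2 .$$

Near either end of $[0,\beta]$, $\lambda$ is comparable to the cube of the distance of $Y$ from that end. Hence $E_0=1-E_N=O(N^{-3})$.

On the $k$th interval, $E_k-E_{k-1}=\int\lambda^{2/3}dY$ and $d_k=\int\lambda^{-1/3}dY$. The $k$th term of the sum is therefore at most $\ell^3(\lambda_{\max}/\lambda_{\min})^{2/3}$, with the extrema taken on that interval. This ratio is uniformly bounded, because every interval is at least $\ell$ from the ends. It tends to one uniformly away from the ends. The sum is thus at most $(\beta^3+o(1))/N^2$, and

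$$1-|A|\le\frac{\beta^3+o(1)}{24N^2}.\tag{12}$$

### Optimality

Consider any sequence of networks with $N\to\infty$, and put $\epsilon=1-|A|$. To prove the reverse of (12), we may assume $\epsilon\to0$. All $o(1)$ terms below are uniform in $k$.

Define $a_k=\|\psi_k\|^2$, $b_k=\|\chi_k\|^2$, and

$$\alpha_k=a_{k-1}-a_k=(1-r_k^2)|u_k|^2,\quad \alpha_k'=b_k-b_{k-1}=(1-r_k^2)|v_k|^2,\quad m_k=\sqrt{\alpha_k\alpha_k'} .$$

Equation (10) gives $|A|\le\sum_kG(d_k)m_k$. Also $\sum\alpha_k=1-a_N$ and $\sum\alpha_k'=1-b_0$. Together these imply

$$\epsilon\ge\frac{a_N+b_0}{2}+\frac12\sum_k\left(\sqrt{\alpha_k}-\sqrt{\alpha_k'}\right)^2+\sum_km_k\,[1-G(d_k)].\tag{13}$$

*Cumulative absorption.* Now let $E_k=\sum_{j\le k}m_j$. By (13) and the Cauchy–Schwarz inequality, $\sum|\alpha_j-m_j|$ and $\sum|\alpha_j'-m_j|$ are at most $\sqrt{2\epsilon}$. Hence

$$a_k=1-E_k+o(1),\qquad b_k=E_k+o(1),\qquad E_N\to1 .$$

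The overlap $c=\langle\chi_k|\psi_k\rangle$ does not depend on $k$, and $|c|\le\sqrt{a_N}\to0$.

*Regular passes.* Call a pass regular if $m_k>0$, $d_k\le\epsilon^{1/4}$ and $(\sqrt{\alpha_k}-\sqrt{\alpha_k'})^2\le\epsilon^{1/2}m_k$. By (13), the sum of $m_k$ over all other passes is at most

$$\frac{\epsilon}{1-G(\epsilon^{1/4})}+2\epsilon^{1/2}=O(\epsilon^{1/2}).$$

Regular passes have $m_k\le d_k\le\epsilon^{1/4}$. Therefore $\max_km_k\to0$.

*Absorption in one pass.* Split $c=\langle\chi_k|T_k\psi_{k-1}\rangle$ into its parts along and orthogonal to $e_k$. The Cauchy–Schwarz inequality for the orthogonal part gives

$$|c-r_kv_k^*u_k|^2\le(a_{k-1}-|u_k|^2)(b_k-|v_k|^2).$$

For a regular pass, $r_k=1-o(1)$, and both $|u_k|^2$ and $|v_k|^2$ equal $W_k+o(1)$, where $W_k=|u_kv_k|$. The inequality becomes

$$W_k^2\le(1-E_k-W_k)(E_k-W_k)+o(1),$$

that is, $W_k\le\lambda(E_k)+o(1)$. Since $m_k=(1-r_k^2)W_k\le d_kW_k$, for any fixed $\kappa>0$ and large $N$ we have

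$$d_k\ge\frac{m_k}{\lambda(E_k)+\kappa}.$$

*Summation.* For regular passes, $1-G(d_k)=(1+o(1))d_k^2/24$. Equation (13) and Hölder's inequality then give

$$\epsilon\ge\frac{1-o(1)}{24}\sum_{\rm reg}\frac{m_k^3}{[\lambda(E_k)+\kappa]^2}\ge\frac{1-o(1)}{24N^2}\left(\sum_{\rm reg}\frac{m_k}{[\lambda(E_k)+\kappa]^{2/3}}\right)^3 .$$

The last sum is a Riemann sum of a bounded continuous function, with vanishing mesh and vanishing omitted weight. It tends to $\int_0^1(\lambda+\kappa)^{-2/3}dE$. Letting $\kappa\to0$ gives $\liminf N^2\epsilon\ge\beta^3/24$. Together with (12) and $\eta=(1-\epsilon)^2$, this proves Eq. (6).

## IV. Additional estimates

### Finite photon duration

For $\sigma_h=0.25$ MHz, the intensity envelope has a standard deviation of $1/(4\pi\sigma_h)=318$ ns. Less than $2\times10^{-4}$ of the energy lies outside a 2.5 μs window, so the first echo is separated from the input and from later echoes. The mode overlap is $\zeta=e^{-8}$. The argument of the Gaussian tail is $(B/4)/\sqrt{\sigma^2+\sigma_h^2}=2.80$, which gives $t_0=2.5\times10^{-3}$ and $1-\mathcal F\le1.7\times10^{-3}$. These values assume the flat memory response of section II.

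### Lineshape

Ref. [2] inferred its linewidth from the visibility by assuming a Gaussian line. The same $V_0=0.726$ would result from a Lorentzian line with a FWHM of 204 kHz. For that line, Eq. (9) with $w=\Omega=2$ MHz and a narrow envelope gives $\mathcal F=98.5\%$. The advantage over 90.9% therefore persists for a line with heavy tails.

### Background counts

An unbiased background with ratio $\xi$ to the signal changes the fidelity to $(\mathcal F+\xi/2)/(1+\xi)$. Take the detection probability of $2\times10^{-4}$ per herald from Ref. [2], and a total gate of 5 μs.

The 15 Hz dark count rate of that experiment would give 86%, so the new encoding alone would bring no measurable gain. A background rate of 0.5 Hz would give 99.2%. The time-bin protocol remains near 91% even without background.

### Data availability

No experimental or simulated data were generated.

## References

[1] H. J. Kimble, Nature **453**, 1023 (2008).

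[2] N. Maring, P. Farrera, K. Kutluer, M. Mazzera, G. Heinze and H. de Riedmatten, Nature **551**, 485 (2017); arXiv:1807.05173.

[3] N. Sangouard, C. Simon, M. Afzelius and N. Gisin, Phys. Rev. A **75**, 032327 (2007).

[4] M. Afzelius, C. Simon, H. de Riedmatten and N. Gisin, Phys. Rev. A **79**, 052329 (2009).

[5] C.-X. Wang *et al.*, arXiv:2603.05836 (2026).

[6] L. Hartung *et al.*, arXiv:2610.10705 (2026).

[7] J. M. Lukens and P. Lougovski, Optica **4**, 8 (2017).

[8] N. Fabre *et al.*, arXiv:2203.01220 (2022).

[9] M. Bonarota, J. Ruggiero, J.-L. Le Gouët and T. Chanelière, Phys. Rev. A **81**, 033803 (2010).

[10] A. Zang, M. Suchara and T. Zhong, arXiv:2406.01769 (2024).

[11] M. P. Hedges, J. J. Longdell, Y. Li and M. J. Sellars, Nature **465**, 1052 (2010).

[12] M. Afzelius and C. Simon, Phys. Rev. A **82**, 022310 (2010); S. A. Moiseev, S. N. Andrianov and F. F. Gubaidullin, Phys. Rev. A **82**, 022311 (2010).

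[13] W. Sun *et al.*, arXiv:2609.19807 (2026).

[14] P.-X. Liu *et al.*, arXiv:2611.40456 (2026).

[15] P. M. Burdekin *et al.*, "Enhancing quantum memories with light–matter interference," Optica (2025).

[16] R. N. Shakhmuratov, arXiv:1912.05867 (2019).

[17] A. V. Gorshkov, A. André, M. Fleischhauer, A. S. Sørensen and M. D. Lukin, Phys. Rev. Lett. **98**, 123601 (2007).

[18] P. Farrera *et al.*, Nat. Commun. **7**, 13556 (2016).

[19] M. Tomamichel, M. Berta and J. M. Renes, Nat. Commun. **7**, 11419 (2016).

[20] L. Lami and M. M. Wilde, Nat. Photon. **17**, 525 (2023).

[21] D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A **64**, 012310 (2001).

[22] S. Vinet *et al.*, arXiv:2508.10200 (2025).

[23] P. G. Kwiat *et al.*, Phys. Rev. Lett. **83**, 4725 (1999).
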